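\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\Bern}{\mathsf{Bern}}

\title{Masks from Likelihood Ratios:\\ A Short Proof of the Quadratic Attack on Cardinality Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A MinHash sketch of size $k$ can answer exponentially many cardinality queries that are fixed in advance. Ahmadian and Cohen showed that $\tilde O(k^2)$ adaptive queries defeat it, whichever estimator is used. We give a short, self-contained proof of this theorem. Our attack draws its sampling rate from an evenly spaced grid and scores each key by the likelihood ratio of two neighboring rates. With this score, the progress made by a query is a telescoping sum, and the theorem follows from Markov's inequality. The argument needs no derivatives, integrals or Chernoff-type bounds, and it holds for every fixed choice of the hash functions.
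\end{abstract}

\section{Introduction}

Cardinality sketches summarize a set of keys in a few registers, from which the number of distinct keys can be estimated \citep{FM85,Cohen97,BJKST02,FFGM07}. A sketch map $V\mapsto S_\rho(V)$ is specified by random hash functions $\rho$. Sketches can be merged only if they share $\rho$, so a system typically draws $\rho$ once and keeps it.

With $k$ registers and constant relative error, the estimate for any one set is wrong with probability $e^{-\Omega(k)}$. This guarantee assumes that the set does not depend on $\rho$, which may be false when queries are chosen in light of earlier answers. For such adaptive queries, the wrapper of \citet{HKMMS20} supports $\tilde\Omega(k^2)$ answers.

The main theorem of \citet[Theorem~8.1]{AC24} shows that no estimator for MinHash sketches does substantially better. On a ground set of $n=\Omega(\frac1\alpha k\log(kr))$ keys, an attack with $r=\tilde O(k^2/\alpha^2)$ queries finds, with probability $0.99$, a \emph{mask} $M$ of fewer than $\alpha n$ keys. Once $M$ is added to random query sets, no estimator can correctly tell sets of size below $n/16$ from sets of size above $n/8$.

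\subsection*{Contributions and Overview}

We prove this theorem in the same model, with $n=\Omega(\frac1\alpha k\log k)$ and $r=O(k^2\log^2k\,\log\frac1\alpha)$ (Theorem~\ref{thm:main}). As in the original attack, each query is the current mask together with a random set, and keys with high scores join the mask. We change the distribution of the sampling rate and the scoring rule. The proof therefore establishes the original guarantee for a new attack, not for the original pseudocode.

Known analyses use additive scores and have three parts. A correlation lemma, obtained by integrating over the rate, shows that the keys that determine the sketch gain score in expectation. A second argument turns this expected gain into an actual gain. A concentration bound shows that the other keys stay out of the mask. We instead \emph{multiply} each score by a likelihood ratio, with the following effects.
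\begin{itemize}
\item For the keys that determine the sketch, the product of the ratios is itself a likelihood ratio. Dividing by it moves the query distribution down to the previous rate on the grid. The expected progress is then a difference of two acceptance probabilities, and these differences telescope. This replaces the correlation lemma.
\item The bound on progress is already multiplicative, so it can be iterated over the queries as it stands. No passage from a mean to an exponential moment is needed.
\item The scores of the other keys are positive and have small expectation, so Markov's inequality keeps most of them out of the mask.
\end{itemize}

\section{Related Work}

The proof of \citet{AC24} represents a sketch by ranks, approximates these by independent exponential variables, and estimates integrals against the Erlang density of a sufficient statistic. It then adapts this analysis to a nonempty mask.

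The closest later work is by \citet{CNSSS}, who simplified and generalized that proof. They observed that it suffices to have a small \emph{determining pool}: a set of keys whose membership nearly determines the sketch of a random query. Lemma~\ref{lem:pool} below is their pool for MinHash sketches, which is close to the set of low rank keys in \citet{AC24}. Their attack uses additive scores and a continuous distribution of rates, and it forces a constant fraction of errors even from a responder that errs on purpose. A revision of their paper states a bound of $O(k^2)$ queries, at constant accuracy and confidence, for all union-composable maps and for linear maps over the reals and finite fields. We have seen only the statement of that revision, so our comparison of proofs refers to the earlier version. These results are stronger than the theorem proved here, and our contribution is the proof.

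All these attacks are related to fingerprinting codes \citep{BS98,Tardos08}, which also underlie lower bounds for adaptive data analysis \citep{HU14,SU15} and attacks on linear sketches \citep{GLWYZ24}. We borrow several ideas from that literature. Removing a user whose score crosses a threshold is the mechanism of dynamic Tardos schemes \citep{LDRSW13} and of interactive fingerprinting codes \citep{SU15}. Our potential is the counterpart of the exponential moment of the coalition's score in \citet{Tardos08}. Telescoping over hybrids goes back to \citet{BS98}, and discrete rate distributions were used by \citet{NHWI06}. Likelihood ratio scores appear in \citet{Laarhoven15}, where they compare the hypotheses that a user is guilty or innocent.

Our ratio compares two sampling rates. It replaces a derivative by a finite difference, as \citet{CR51} did for the Cram\'er--Rao bound. We are not aware of an earlier use of this score, or of the resulting identity~\eqref{eq:identity}, in attacks on sketches or in fingerprinting. Multiplicative updates of a different kind, applied to a covariance matrix, drive the recent attack of \citet{CS26} on linear $\ell_2$ sketches.

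\section{Preliminaries}\label{sec:prelim}

Fix a ground set $N$ of $n$ keys. We write $U\sim\Bern[q]^N$ when $U$ contains each key of $N$ independently with probability $q$, and call $q$ the \emph{rate}.

\paragraph{MinHash sketches}
Hash values, with ties broken in a fixed way, order the keys. Each type of sketch \emph{selects} at most $k$ keys from a set $V\subseteq N$.
\begin{itemize}
\item \emph{$k$-mins.} There are $k$ orders on $N$. The first key of $V$ in each order is selected.
\item \emph{$k$-partition.} The keys are split into $k$ ordered parts. The first key of $V$ in each part, if there is one, is selected.
\item \emph{Bottom-$k$.} There is one order. The first $k$ keys of $V$ are selected, or all of them if $|V|<k$.
\end{itemize}
We allow $S_\rho(V)$ to be any function of $\rho$ and the selected keys. This covers sketches that reveal the identities of these keys, and discretized versions such as HyperLogLog or the capped counts of nested domain samples. From now on $\rho$ is fixed and arbitrary, and we write $S=S_\rho$.

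\section{Attack Setup Against Strategic Estimators}\label{sec:setup}

We use the model of \citet[Section~6]{AC24}. A \emph{query response} (QR) algorithm has to solve a soft threshold problem with $A=n/16$. It does so with a map $\pi$ from sketches to $[0,1]$, which gives the probability of answering $1$.

\begin{definition}[Correct map]\label{def:correct}
A map $\pi$ is \emph{correct} for a random query $V$, with error $\delta$, if for every size $c$ that has positive probability,
\[
\E\bigl[\pi(S(V))\bigm||V|=c\bigr]\le\delta\quad\text{when } c<A,
\qquad
\E\bigl[\pi(S(V))\bigm||V|=c\bigr]\ge1-\delta\quad\text{when } c>2A .
\]
\end{definition}

The original theorem has $\delta=O(1/\sqrt k)$. We allow any $\delta\le1/4$.

\paragraph{Attack Framework}
In each step the attacker announces a query distribution. QR chooses a correct map $\pi$ for it, or reports \textbf{failure} if there is none. The choice may depend on $\rho$, on all previous steps and on the attacker's state. The attacker then draws a query $V$ with fresh randomness and receives a bit $Z$ that equals $1$ with probability $\pi(S(V))$. Afterwards $V$ and the attacker's state are disclosed to QR. The attacker never sees $\rho$ or a sketch.

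\begin{remark}[Correctness depends only on the mask]\label{rem:rate}
Let $V=M\cup U$, where $U\sim\Bern[q]^N$ and $0<q<1$. Every size $c$ with $|M|\le c\le n$ has positive probability, and given $|V|=c$, the set $V$ is uniform among the $c$-element subsets of $N$ that contain $M$. This does not depend on $q$, so it also holds when $q$ is random. Hence all these query distributions have the same correct maps, which we call \emph{correct for $M$}. In particular, they are the correct maps for the distribution $M\cup\mathcal D_0$ in the theorem of \citet{AC24}.
\end{remark}

\section{Adaptive Attack on General QR}\label{sec:attack}

Let $\alpha\in(0,1/64]$ be the allowed relative size of the mask and $\beta\in(0,1)$ the allowed probability that the attack fails. Set
\[
h=\lceil128\ln(100k)\rceil,\qquad \ell=kh,\qquad m=16\ell,\qquad
s=\Bigl\lceil\ln\frac{3}{\alpha\beta}\Bigr\rceil,\qquad r=sm^2 .
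\]
The rates form a grid from $1/32$ to $5/32$:
\[
q_j=\frac1{32}+j\epsilon\quad(j=0,\dots,m),\qquad\text{where }\epsilon=\frac1{8m}.
\]
For a set $U$ drawn at rate $q_j$, where $j\ge1$, the likelihood ratio of a key $x$ is
\begin{equation}\label{eq:ratio}
R_x=\begin{cases}
q_j/q_{j-1} & \text{if } x\in U,\\
(1-q_j)/(1-q_{j-1}) & \text{if } x\notin U.
\end{cases}
\end{equation}
Algorithm~\ref{alg:attack} multiplies the score of each unmasked key by $R_x$ whenever the answer is $1$. A key joins the mask when its score reaches $e^{2s}$, and its score does not change afterwards.

\begin{algorithm2e}[t]
\caption{\texttt{Likelihood Ratio Attacker}}\label{alg:attack}
\DontPrintSemicolon
$M\gets\emptyset$;\quad $w[x]\gets1$ for all $x\in N$\;
\For{$t=1,\dots,r$}{
  \lIf{$|M|\ge\alpha n$}{\Return{$\bot$}}
  announce the distribution of the query $M\cup U$ below\;
  \lIf{QR reports \textbf{failure}}{\Return{$M$}}
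  draw $j$ uniformly from $\{1,\dots,m\}$, then $U\sim\Bern[q_j]^N$\;
  query $M\cup U$ and receive $Z$\;
  \lForEach{$x\in N\setminus M$}{$w[x]\gets w[x]\cdot R_x^{\,Z}$}
  $M\gets\{x\in N : w[x]\ge e^{2s}\}$\;
}
\Return{$\bot$}\;
\end{algorithm2e}

\begin{theorem}[Utility of Algorithm~\ref{alg:attack}]\label{thm:main}
Let $n\ge2\ell/\alpha=\Theta(\frac1\alpha k\log(2k))$ and $\delta\le1/4$. For every sketch in Section~\ref{sec:prelim}, every $\rho$ and every QR algorithm, Algorithm~\ref{alg:attack} issues at most
\[
r=O\Bigl(k^2\log^2(2k)\,\log\frac1{\alpha\beta}\Bigr)
\]
queries. With probability at least $1-\beta$ it returns a mask $M$ such that $|M|<\alpha n$ and no map is correct for $M$.
\end{theorem}

With $\beta=0.01$ and Remark~\ref{rem:rate}, this gives the guarantee of \citet[Theorem~8.1]{AC24}. For $\alpha\in(1/64,1]$, run the attack with $\alpha=1/64$, which affects only constants.

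\subsection{Proof Overview}

We use two routine facts, each proved in one paragraph in Appendix~\ref{app:details}. The first says that a set $L$ of at most $\ell$ keys nearly determines the sketch. The attacker does not know $L$.

\begin{lemma}[Determining pool]\label{lem:pool}
There is a set $L\subseteq N$ with $|L|\le\ell$ and the following property. Let $V,V'$ be random subsets of $N$ with $V\cap L=V'\cap L$, and suppose that the keys of $L$ belong to $V$ independently, each with probability at least $1/32$. Then $\Pr[S(V)\ne S(V')]\le\epsilon$.
\end{lemma}

The second says that a correct map distinguishes the two ends of the grid. Given $M$ and $\pi$, let
\[
F_j=\E_{U\sim\Bern[q_j]^N}\bigl[\pi(S(M\cup U))\bigr]
\]
be the probability of the answer $1$ at rate $q_j$.

\begin{lemma}[Gap between the extreme rates]\label{lem:gap}
If $|M|<n/64$ and $\pi$ is correct for $M$, then $F_m-F_0\ge3/8$.
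\end{lemma}

The rest of the proof compares two speeds. In each step, the reciprocal of the product of the scores in $L$ shrinks in expectation by a factor $1-\frac1{4m}$. A score outside $L$ grows in expectation by a factor of at most $1+\frac1{m^2}$. After $r=sm^2$ steps, few keys outside $L$ have reached the threshold $e^{2s}$. The product over $L$, however, would have to be of order $e^{4s\ell}$, and it never exceeds $e^{3s\ell}$. So the attack must end earlier.

\subsection{Utility Analysis}

\begin{lemma}[Effect of one query]\label{lem:step}
Consider a step in which a query is issued, and condition on everything up to the choice of $\pi$. Then
\[
\text{\upshape(i)}\quad\E\Bigl[\prod_{x\in L\setminus M}R_x^{-Z}\Bigr]\le1-\frac1{4m},
\qquad\qquad
\text{\upshape(ii)}\quad\E\bigl[R_x^{\,Z}\bigr]\le1+\frac1{m^2}\quad\text{for } x\notin L\cup M .
\]
\end{lemma}

\begin{proof}
Condition also on $j$, and write $p=q_{j-1}$ and $q=q_j=p+\epsilon$.

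(i) Let $\Lambda=\prod_{x\in L\setminus M}R_x^{-1}$, which is a function of $U$. Let $U'$ contain keys independently, at rate $p$ on $L\setminus M$ and at rate $q$ elsewhere. By \eqref{eq:ratio}, $\Lambda(u)\,\Pr[U=u]=\Pr[U'=u]$ for every $u\subseteq N$. Since $Z$ is a bit, $\Lambda^Z=1-Z+Z\Lambda$, and therefore
\begin{equation}\label{eq:identity}
\E\bigl[\Lambda^Z\bigr]=1-F_j+\E\bigl[\pi(S(M\cup U'))\bigr].
\end{equation}
The set $M\cup U'$ can be coupled with a query of rate $p$ and mask $M$ so that the two agree on $L$. By Lemma~\ref{lem:pool}, the last term of \eqref{eq:identity} is at most $F_{j-1}+\epsilon$. Now average over $j$. The sum telescopes, and Lemma~\ref{lem:gap} bounds the average by
\[
1-\frac1m\sum_{j=1}^m(F_j-F_{j-1})+\epsilon
=1-\frac{F_m-F_0}{m}+\frac1{8m}\le1-\frac1{4m}.
\]

(ii) Let $a_1=\Pr[Z=1\mid x\in U]$ and $a_0=\Pr[Z=1\mid x\notin U]$. Lemma~\ref{lem:pool}, applied to the query with $x$ added and with $x$ removed, gives $a_1-a_0\le\epsilon$. The value of $R_x-1$ is $\epsilon/p$ if $x\in U$ and $-\epsilon/(1-p)$ otherwise. Since $1/32\le p\le1/2$,
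\[
\E\bigl[R_x^{\,Z}\bigr]-1
=\epsilon\Bigl(a_1\frac qp-a_0\frac{1-q}{1-p}\Bigr)
=\epsilon(a_1-a_0)+\epsilon^2\Bigl(\frac{a_1}{p}+\frac{a_0}{1-p}\Bigr)
\le35\epsilon^2\le\frac1{m^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_t[x]$ be the score of $x$ after step $t$. Scores keep their values once the algorithm has returned.

\emph{The mask stays small.} For $x\notin L$, Lemma~\ref{lem:step}(ii) gives $\E\bigl[w_r[x]\bigr]\le(1+m^{-2})^r\le e^s$. By Markov's inequality, $x$ is in the final mask $M$ with probability at most $e^{-s}$. Since $|L|\le\alpha n/2$, another application gives
\[
\Pr\bigl[|M|\ge\alpha n\bigr]\le\Pr\bigl[|M\setminus L|\ge\alpha n/2\bigr]\le\frac{2e^{-s}}{\alpha}\le\frac{2\beta}3 .
\]

\emph{The attack ends early.} Let $I_t$ be the indicator that at least $t$ queries are issued, and put
\[
\Phi_t=I_t\prod_{x\in L}\frac1{w_t[x]},\qquad\text{so that }\Phi_0=1 .
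\]
The value $I_t\le I_{t-1}$ is determined before the $t$th query is drawn, so Lemma~\ref{lem:step}(i) gives $\E[\Phi_t]\le(1-\frac1{4m})\,\E[\Phi_{t-1}]$. Hence $\E[\Phi_r]\le e^{-r/(4m)}=e^{-4s\ell}$. On the other hand, a score changes only while it is below $e^{2s}$, and then by a factor of at most $1+32\epsilon\le e^s$. So all scores are at most $e^{3s}$, and $\Phi_r\ge I_r\,e^{-3s\ell}$. It follows that
\[
\Pr[I_r=1]\le e^{-s\ell}\le\frac\beta3 .
\]

With probability at least $1-\beta$, the algorithm therefore returns before its $r$th query and with $|M|<\alpha n$. This happens only when QR reports failure, that is, when no map is correct for $M$.
\end{proof}

\section{Conclusion}

The quadratic attack on MinHash sketches follows from a change of measure between neighboring sampling rates. The exponent $2$ comes from the two parts of Lemma~\ref{lem:step}: on a grid of $m$ rates the pool gains $\Omega(1/m)$ per query in total and any other key gains $O(1/m^2)$, so the two separate once $m$ is a large enough multiple of the pool size. The structure of the sketch enters only through Lemma~\ref{lem:pool}. It would be interesting to see whether the same score also shortens the analysis of attacks on linear sketches.

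\appendix

\section{Analysis Details of the Adaptive Attack}\label{app:details}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Let $L$ be the union of $k$ blocks, chosen as follows. For $k$-mins, take the first $h$ keys of each order. For $k$-partition, take the first $h$ keys of each part, or the whole part if it is smaller. For bottom-$k$, cut the first $kh$ keys into $k$ blocks of size $h$. In each case, if a set meets every block of size $h$, then its selected keys are those of its intersection with $L$. So $S(V)=S(V')$ unless $V$ misses a block of size $h$, which has probability at most $k(31/32)^h\le ke^{-h/32}$. Finally, $e^{h/64}$ is at least $(100k)^2$ and at least $h/64$. Multiplying these bounds gives $e^{h/32}\ge128k^2h=k/\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
At any fixed rate, $|U|$ has variance at most $n/4$, and $n\ge2\ell/\alpha\ge128h\ge2^{14}$. By Chebyshev's inequality, $|U|$ is within $n/64$ of its mean except with probability $1024/n\le1/16$. When it is, $|M\cup U|<n/64+3n/64=A$ at rate $q_0=1/32$, and $|M\cup U|\ge9n/64>2A$ at rate $q_m=5/32$. By Remark~\ref{rem:rate}, $\pi$ is correct at both rates. Hence $F_0\le\delta+1/16$ and $F_m\ge1-\delta-1/16$, and $\delta\le1/4$ gives $F_m-F_0\ge3/8$.
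\end{proof}

\end{document}
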